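\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}
\title[Hypertranscendence and random-bond Ising models]{Hypertranscendence and random-bond Ising models on the Nishimori line}
\author{Claude}
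\date{Autonomous unpublished manuscript}
\subjclass[2020]{12H05, 82B44, 82B23}
\keywords{Hypertranscendence, spin glasses, Nishimori line, quenched free energy, Frobenius congruences.}

\begin{abstract}
The free energy of the planar Ising model is given by Onsager's formula. For the $\pm J$ model, whose couplings have independent random signs, no such formula has been found, even on the Nishimori line, where the internal energy is elementary. We prove that on the square, triangular and hexagonal lattices the quenched free energy along the Nishimori line satisfies no algebraic differential equation. The same holds along every algebraic arc issuing from infinite temperature on which the disorder varies. In higher dimension we treat trivalent lattices and generically diluted hypercubic lattices. The main tool is an analogue of the Kolchin--Ostrowski theorem for infinite sums of logarithms, over a ring containing all power series with integer coefficients. It is proved by reduction modulo large primes. It shows that a differential equation would force the free energy to be a polynomial of bounded degree in the disorder parameter, and in the plane this contradicts the divergence of the specific heat of the non-random model.
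\end{abstract}

\maketitle

\section{Introduction}

In 1944 Lars Onsager \cite{Ons} computed the free energy of the Ising model on the square lattice. Its derivative is expressed through a complete elliptic integral, so the free energy is \emph{differentially algebraic}: it satisfies a non-trivial polynomial relation with its derivatives. The triangular and hexagonal lattices behave in the same way \cite{Hou}. Differential algebraicity is a generous notion of closed form. It covers everything obtained from elementary, elliptic, hypergeometric, modular or Painlev\'e functions by algebraic operations, composition, inversion and indefinite integration. A function outside this class is called \emph{hypertranscendental}.

Since the introduction of spin glasses by Edwards and Anderson \cite{EA}, it has been an open problem to extend Onsager's solution to couplings with independent random signs. The most promising place to try is the line in the phase diagram discovered by Nishimori \cite{Ni81}. A gauge symmetry gives the internal energy on this line exactly. The free energy there is, up to an elementary term, the entropy of the pattern of frustrated plaquettes \cite{Ni86}. The same line governs the optimal decoding of the toric code \cite{DKLP}. Nevertheless, the free energy on the line has never been computed. We show that it is hypertranscendental.

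\bigskip

Let $\LL$ be the square, triangular or hexagonal lattice, of degree $\Delta=4$, $6$ or $3$. The critical inverse temperature $\beta_c$ of the non-random model on $\LL$ is given by $\tanh\beta_c=\tan(\pi/2\Delta)$. Attach to the edges independent couplings $J_{ij}$, equal to $-1$ with probability $p$ and to $+1$ otherwise. The \emph{quenched free energy}, normalized without the factor $-1/\beta$, is
\begin{equation}\label{eq:f}
f(p,\beta)=\lim_{\Lambda}\frac1{|\Lambda|}\,\E\log\sum_{\sigma\in\{\pm1\}^\Lambda}
\exp\Big(\beta\sum_{ij\in E(\Lambda)}J_{ij}\sigma_i\sigma_j\Big),
\end{equation}
where $\Lambda$ runs through growing boxes and $E(\Lambda)$ is the set of edges with both ends in $\Lambda$. The \emph{Nishimori line} is the curve
\[
p=p_N(\beta)=\frac{1}{1+e^{2\beta}},\qquad\text{that is,}\qquad 1-2p=\tanh\beta .
\]
Nishimori's identity says that $\partial_\beta f=\frac\Delta2\tanh\beta$ on this curve. It does not determine $f$ there, because $p$ varies along the curve too. Our main result is the following.

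\begin{thm*}[Corollary \ref{cor:nishimori}]
The function $\beta\mapsto f(p_N(\beta),\beta)$ is real analytic on $(0,\beta_c)$. It satisfies no non-trivial algebraic differential equation on any subinterval.
\end{thm*}

This is a special case of Theorem \ref{thm:main}, which applies to every algebraic arc in the variables $(p,\tanh\beta)$ that starts on $\beta=0$ and along which neither variable is constant. That theorem also shows that $f$ is hypertranscendental in $p$ for all but countably many $\beta<\beta_c$. Both conclusions extend, at high temperature, to trivalent lattices of any dimension with arbitrarily long cycles, and to $\Z^d$, $d\ge2$, when each edge is kept with a transcendental probability.

Guttmann and Enting \cite{GE} proposed to test the solvability of lattice models by the differential nature of their series expansions. The closest results known to us are recent and concern non-random models. Luo and Tian \cite{LT} prove that the free energy on the square lattice is hypertranscendental in every non-zero real field. Li, Li, Qi and Sun \cite{LLQS} obtain differential transcendence results in three dimensions. We know of no earlier result of this kind for the $\pm J$ model. Note that the function in the theorem above has no free parameter, such as an anisotropy or a field, that could be taken generic or replaced by a Galois conjugate.

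\bigskip

From H\"older's theorem \cite{Hol} to the Galois theory of difference equations \cite{HS,ADH}, many proofs of hypertranscendence play a differential equation against a functional equation. No functional equation is known for $f$. We use instead the fact that every logarithm satisfies a Mahler equation \emph{modulo a prime} $\ell$:
\[
\log b(x^\ell)\equiv\ell\log b(x)\pmod \ell,\qquad b\in1+x\Z_\ell[[x]].
\]
This leads to a general criterion, which seems to be new.

\begin{thm*}[Corollary \ref{cor:criterion}]
Let $R\subset\C$ be a finitely generated ring. Let $a_i\in R[[x]]$ and $b_i\in1+xR[[x]]$, with $b_i\to1$ in the $x$-adic topology, and write
\[
\sum_i a_i(x)\log b_i(t)=\sum_{n\ge1}k_n(x)t^n .
\]
If the $k_n$ span an infinite dimensional vector space over $\C$, then the power series $\sum_ia_i(x)\log b_i(x)$ is hypertranscendental.
\end{thm*}

The congruence is the easy half of the Dieudonn\'e--Dwork lemma \cite{Dw}. Frobenius congruences have been used before to prove algebraic independence, notably for $G$-functions by Adamczewski, Bell and Delaygue \cite{ABD}. Here they serve to separate the variable in $a_i$ from the variable in $b_i$. Once the variables are separated, we follow the pattern of the Kolchin--Ostrowski theorem on primitives \cite{Ost,Kol}. This occupies Sections \ref{sec:kernels} and \ref{sec:frobenius}.

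In Section \ref{sec:free} we write the free energy as such a sum. The $a_i$ are probabilities of local configurations of couplings, and the $b_i$ are quotients of local partition functions. The criterion then reduces everything to showing that the coefficients of the high temperature expansion, which are polynomials in $p$, have unbounded degree. In Section \ref{sec:planar} we deduce this for the planar lattices from the divergence of the specific heat at $p=0$. Section \ref{sec:higher} deals with higher dimensions, and Section \ref{sec:conclusion} completes the proof. Two known zero-free discs for partition functions are derived in Appendix A.

\bigskip

We close with the limits of the method. It says nothing about $\beta\mapsto f(p,\beta)$ at fixed $p$, because the $a_i$ are then constant. It excludes a differential equation valid on the whole Nishimori line, but not one valid only on a part with $\beta>\beta_c$. For the undiluted model on $\Z^d$ with $d\ge3$, we have not been able to prove that the degrees are unbounded. All the other steps apply to that model.

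\section{Series of finite type and logarithmic kernels}\label{sec:kernels}

\subsection{Differentially algebraic functions}\label{subsec:DA}

An element $g$ of a differential field is \emph{differentially algebraic} over a differential subfield $\mathcal K$ if $g,g',g'',\dots$ are algebraically dependent over $\mathcal K$. Equivalently, $\mathcal K(g,g',\dots)$ has finite transcendence degree over $\mathcal K$. Otherwise $g$ is \emph{hypertranscendental} over $\mathcal K$. When $\mathcal K$ is not mentioned, it is $\C(x)$.

We use the following standard facts; see \cite{Rub} for a survey. The differentially algebraic elements form a field. A composite of differentially algebraic analytic functions is differentially algebraic. If a real analytic function on an interval satisfies an algebraic differential equation on a subinterval, it satisfies it everywhere, and so does its Taylor series at any point. Finally, a differentially algebraic function satisfies a non-trivial equation
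\begin{equation}\label{eq:RG}
P(g,g',\dots,g^{(s)})=0,\qquad P\in\Z[X_0,\dots,X_s].
\end{equation}
Indeed, $g$ is differentially algebraic over $k(x)$ for a finitely generated field $k\subset\C$, so $\Q(g,g',\dots)$ has finite transcendence degree over $\Q$. This observation goes back to Ritt and Gourin \cite{RG}.

\subsection{The ring $\B$}

\begin{defn}
A formal power series over $\C$, in one or several variables, is \emph{of finite type} if its coefficients lie in a finitely generated subring of $\C$. We write $\B\subset\C[[x]]$ for the ring of series of finite type in the variable $x$.
\end{defn}

The ring $\B$ is stable under differentiation, and it contains $\C[x]$ and $\Z[[x]]$. By Eisenstein's theorem it contains every power series algebraic over $\C(x)$. To see this, subtract a long enough truncation from such a series and divide by a power of $x$. The result $g$ satisfies $g=xQ(x,g)$ for a polynomial $Q$, so its coefficients lie in the ring generated by those of $Q$.

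We shall reduce series of finite type modulo primes by means of the following result.

\begin{thm}[Cassels \cite{Cas}]\label{thm:cassels}
Let $k$ be a finitely generated extension of $\Q$ and let $C\subset k^\times$ be finite. For infinitely many primes $\ell$ there is an embedding $k\hookrightarrow\Q_\ell$ that maps $C$ into $\Z_\ell^\times$.
\end{thm}

\subsection{Logarithmic kernels}

Let $\mathbf x$ stand for the variable $x$ or for the pair of variables $(y,x)$.

\begin{defn}
A \emph{logarithmic kernel} in $(\mathbf x;t)$ is a power series
\[
K(\mathbf x,t)=\sum_{i\ge1}a_i(\mathbf x)\log b_i(t),
\]
where $a_i\in R[[\mathbf x]]$ and $b_i\in1+tR[[t]]$ for a single finitely generated ring $R\subset\C$, and $b_i\to1$ in the $t$-adic topology. We say that $K$ is \emph{defined over} $R$.
\end{defn}

A kernel vanishes at $t=0$. Its partial derivatives with respect to $\mathbf x$ are again kernels. Its derivative with respect to $t$ is of finite type:
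\begin{equation}\label{eq:dt}
\partial_tK=\sum_ia_i(\mathbf x)\,\frac{b_i'(t)}{b_i(t)}\in R[[\mathbf x,t]].
\end{equation}

\begin{lem}\label{lem:dwork}
If $b\in1+x\Z_\ell[[x]]$, then $\ell\log b(x)-\log b(x^\ell)\in\ell\Z_\ell[[x]]$.
\end{lem}

\begin{proof}
We have $b(x)^\ell\equiv b(x^\ell)\pmod\ell$, so $b(x)^\ell/b(x^\ell)=1+\ell g$ with $g\in x\Z_\ell[[x]]$. Take logarithms, and note that $\ell^j/j\in\ell\Z_\ell$ for all $j\ge1$.
\end{proof}

\section{Frobenius congruences and algebraic independence}\label{sec:frobenius}

\subsection{Separation of variables}

For a polynomial $P$ in $X=(X_0,\dots,X_s)$, let $P_e$ denote its homogeneous part of degree $e$. The next proposition says that if kernels satisfy a relation on the diagonal $t=x$, then they satisfy its leading part identically.

\begin{prop}\label{prop:separation}
Let $\mathbf K=(K_0,\dots,K_s)$ be logarithmic kernels in $(y,x;t)$. Let $P(y,x;X)$ be a polynomial in $X$ of degree at most $D$, whose coefficients are series of finite type in $(y,x)$. If
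\[
P\big(y,x;\mathbf K(y,x,x)\big)=0,
\]
then
\[
P_D\big(y,x;\mathbf K(y,x,t)\big)=0 .
\]
\end{prop}

\begin{proof}
Choose a finitely generated ring $R$ over which all the $K_j$ are defined, and such that $P\in R[[y,x]][X]$. Put $\Psi(y,x,t)=P_D(y,x;\mathbf K(y,x,t))$. This series has coefficients in $\Frac R$. Suppose that $\Psi\ne0$. Let $n$ be its order in $t$, and let $\gamma\,y^kx^mt^n$ be one of its terms with $\gamma\neq0$.

Apply Theorem \ref{thm:cassels} to the set formed by $\gamma$ and finitely many non-zero generators of $R$. We obtain a prime $\ell>\max(m,n)$ and an embedding $\Frac R\subset\Q_\ell$ such that $R\subset\Z_\ell$ and $\gamma\in\Z_\ell^\times$. Put $N=m+\ell n+1$. We work in $\Q_\ell[[y,x]]/(x^N)$, which contains the subring
\[
\mathcal O=\Z_\ell[[y,x]]/(x^N).
\]

Since $\ell(n+1)\ge N$, the class of $K_j(y,x,x^\ell)$ involves only the coefficients of $t,\dots,t^n$ in $K_j$. These lie in $\Z_\ell[[y,x]]$, by \eqref{eq:dt} and because $n<\ell$. Hence $K_j(y,x,x^\ell)\in\mathcal O$. Lemma \ref{lem:dwork}, applied to each $b_i$, now gives
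\[
\ell K_j(y,x,x)\in\mathcal O,\qquad \ell K_j(y,x,x)\equiv K_j(y,x,x^\ell)\pmod{\ell\mathcal O}.
\]
Multiplying the given relation by $\ell^D$, we find
\[
0=\sum_{e=0}^D\ell^{D-e}P_e\big(y,x;\ell\mathbf K(y,x,x)\big)\equiv\Psi(y,x,x^\ell)\pmod{\ell\mathcal O}.
\]
Consider the coefficient of $y^kx^{m+\ell n}$ in $\Psi(y,x,x^\ell)$. It collects the terms $y^kx^{m'}t^{n'}$ of $\Psi$ with $m'+\ell n'=m+\ell n$. Since $n'\ge n$ and $m<\ell$, this forces $(m',n')=(m,n)$. The coefficient is therefore $\gamma$, which is not divisible by $\ell$. This is a contradiction.
\end{proof}

\subsection{An analogue of the Kolchin--Ostrowski theorem}

\begin{thm}\label{thm:KO}
Let $K_0,\dots,K_s$ be logarithmic kernels in $(x;t)$ that are linearly independent over $\C[[x]]$. Then:
\begin{enumerate}[i)]
\item The series $K_0(x,t),\dots,K_s(x,t)$ are algebraically independent over $\B$.
\item The series $K_0(x,x),\dots,K_s(x,x)$ are algebraically independent over $\B$.
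\end{enumerate}
\end{thm}

\begin{proof}
i) Suppose that $P(x;\mathbf K(x,t))=0$ for a non-zero $P\in\B[X]$, chosen of minimal degree $D$. Clearly $D\ge1$. Put $\dot K_j=\partial_tK_j$. Differentiate the relation with respect to $t$, and then rename the variables $(x,t)$ as $(y,x)$. This gives $Q(y,x;\mathbf K(y,x))=0$, where
\[
Q(y,x;X)=\sum_{j=0}^s\dot K_j(y,x)\,\frac{\partial P}{\partial X_j}(y;X).
\]
The polynomial $Q$ has degree at most $D-1$, and its coefficients are of finite type by \eqref{eq:dt}. Regard the $K_j(y,t)$ as kernels in $(y,x;t)$ that do not depend on $x$. Proposition \ref{prop:separation} yields
\begin{equation}\label{eq:three}
\sum_{j=0}^s\dot K_j(y,x)\,\frac{\partial P_D}{\partial X_j}\big(y;\mathbf K(y,t)\big)=0 .
\end{equation}

The $\dot K_j(y,x)$ are linearly independent over $\C[[y]]$. Indeed $K_j(y,0)=0$, so a relation among them integrates to the same relation among the $K_j(y,x)$. Taking the coefficient of each power of $t$ in \eqref{eq:three}, we conclude that
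\[
\frac{\partial P_D}{\partial X_j}\big(y;\mathbf K(y,t)\big)=0\qquad(0\le j\le s).
\]
At least one of the polynomials $\partial P_D/\partial X_j$ is non-zero. It has degree $D-1$, which contradicts the minimality of $D$.

ii) Suppose that $P(x;\mathbf K(x,x))=0$, with $P\in\B[X]$ non-zero of degree $D$. Proposition \ref{prop:separation}, in which the variable $y$ is now absent, gives $P_D(x;\mathbf K(x,t))=0$. This contradicts i).
\end{proof}

\subsection{A criterion for hypertranscendence}

The \emph{rank} of a logarithmic kernel $K(x,t)=\sum_nk_n(x)t^n$ is the dimension of the $\C$-span of the $k_n$.

\begin{cor}\label{cor:criterion}
Let $K(x,t)$ be a logarithmic kernel of infinite rank. Then:
\begin{enumerate}[i)]
\item The series $\partial_x^jK(x,t)$, $j\ge0$, are algebraically independent over $\B$.
\item The series $K(x,x)$ is hypertranscendental over $\Frac\B$, and in particular over $\C(x)$.
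\end{enumerate}
\end{cor}

\begin{proof}
Put $K_j=\partial_x^jK$. A non-trivial relation $\sum_{j\le s}c_j(x)K_j=0$ with $c_j\in\C[[x]]$ would make every $k_n$ a solution of one non-zero linear differential equation of order at most $s$. The rank would then be at most $s$. Hence the $K_j$ are linearly independent over $\C[[x]]$, and i) follows from Theorem \ref{thm:KO} i).

By \eqref{eq:dt} we have $\frac{d}{dx}K_j(x,x)-K_{j+1}(x,x)\in\B$. Since $\B$ is stable under differentiation, induction gives
\[
\frac{d^j}{dx^j}K(x,x)-K_j(x,x)\in\B\qquad(j\ge0).
\]
Thus ii) follows from Theorem \ref{thm:KO} ii).
\end{proof}

\section{The quenched free energy and its expansion}\label{sec:free}

\subsection{Periodic graphs and random couplings}

From now on $\LL$ is a \emph{periodic graph}: a locally finite simple graph on which $\Z^d$ acts by automorphisms, freely on the vertices and with finitely many orbits. Let $\Delta$ be its maximal degree. Let $V_0$ be a set of representatives of the vertex orbits, and put $\nu=|V_0|$. A \emph{box} $\Lambda$ is the union of the translates of $V_0$ by $\{-k,\dots,k\}^d$, and limits over $\Lambda$ are taken as $k\to\infty$. Put $\kappa=\lim|E(\Lambda)|/|\Lambda|$.

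We also allow dilution. Fix $\rho\in(0,1]$, and let the couplings $J_e$ be independent, with
\[
\mathbb P(J_e=0)=1-\rho,\qquad\mathbb P(J_e=-1)=\rho p,\qquad\mathbb P(J_e=1)=\rho(1-p).
\]
The model of the introduction has $\rho=1$. The Nishimori line is $p=p_N(\beta)$ for every $\rho$. We denote by $f_\Lambda(p,\beta)$ the expression under the limit in \eqref{eq:f}. The existence of the limit in the range that we need is part of Proposition \ref{prop:analytic} below. We use the variables
\[
\theta=1-2p,\qquad v=\tanh\beta .
\]

\subsection{Expansion in finite clusters}

A finite set of edges is \emph{even} if every vertex lies on an even number of its edges. For a finite set of edges $A$ and variables $u=(u_e)$, put
\[
u_A=\prod_{e\in A}u_e,\qquad Z_A(u)=\sum_{S\subset A,\ S\text{ even}}u_S .
\]
Write $e^{\beta J\sigma_i\sigma_j}=\cosh(\beta J)(1+vJ\sigma_i\sigma_j)$ for $J\in\{0,\pm1\}$, and sum over the spins. This gives the usual high temperature formula
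\begin{equation}\label{eq:HT}
f_\Lambda(p,\beta)=\log2+\rho\,\frac{|E(\Lambda)|}{|\Lambda|}\log\cosh\beta+\frac1{|\Lambda|}\,\E\log Z_{E(\Lambda)}(vJ).
\end{equation}
Following the classical finite cluster method (see \cite{Domb}), define the formal series
\[
w_A(u)=\sum_{B\subset A}(-1)^{|A\setminus B|}\log Z_B(u).
\]

\begin{lem}\label{lem:cluster}
\begin{enumerate}[i)]
\item We have $\log Z_A=\sum_{B\subset A}w_B$ and $\exp w_A\in\Z[[u]]$.
\item The series $w_A$ is the sum of those terms of $\log Z_A$ that are divisible by $u_A$.
\item If $A$ is empty or disconnected, then $w_A=0$.
\end{enumerate}
\end{lem}

\begin{proof}
The first identity is M\"obius inversion. The series $\exp w_A$ is a product of factors $Z_B^{\pm1}$, and each $Z_B$ has integer coefficients and constant term $1$. This proves i). The series $\log Z_B$ is obtained from $\log Z_A$ by setting $u_e=0$ for $e\notin B$, so ii) follows by inclusion and exclusion. If $A$ is the union of two non-empty sets $A'$ and $A''$ with no common vertex, then $\log Z_A=\log Z_{A'}+\log Z_{A''}$ has no term divisible by $u_A$. Together with $Z_\emptyset=1$, this proves iii).
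\end{proof}

Let $\mathcal A$ be a set of representatives for the non-empty finite connected sets of edges, modulo translation. It has finitely many members of each size. By Lemma \ref{lem:cluster} ii), the series $w_A(vJ)$ is divisible by $v^{|A|}$, and it vanishes if $J_e=0$ for some $e\in A$. We may therefore define the formal series
\begin{equation}\label{eq:F}
F(\theta,v)=\frac1\nu\sum_{A\in\mathcal A}\E\,w_A(vJ)
=\sum_{A\in\mathcal A}\ \sum_{J\in\{\pm1\}^A}\Big(\frac{\rho^{|A|}}\nu\prod_{e\in A}\frac{1+\theta J_e}{2}\Big)\,w_A(vJ).
\end{equation}
We write $F(\theta,v)=\sum_{n\ge1}F_n(\theta)v^n$. Only sets with $|A|\le n$ contribute to $F_n$, so $F_n$ is a polynomial of degree at most $n$.

\begin{example}
On the square lattice with $\rho=1$,
\[
F(\theta,v)=\theta^4v^4+2\theta^6v^6+\big(7\theta^8-2\theta^6-\tfrac12\big)v^8+\cdots .
\]
\end{example}

\begin{prop}\label{prop:kernel}
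Let $\theta(x),v(x)\in\B$ be non-constant, with $v(0)=0$. Then
\[
K(x,t)=F\big(\theta(x),v(t)\big)
\]
is a logarithmic kernel. If the degrees of the $F_n$ are unbounded, it has infinite rank.
\end{prop}

\begin{proof}
Let $R$ be a finitely generated ring containing $\rho$, $1/2\nu$ and the coefficients of $\theta(x)$ and $v(x)$. Index the sum \eqref{eq:F} by the pairs $i=(A,J)$. Let $a_i(x)$ be the factor in parentheses, evaluated at $\theta(x)$, and let $b_i(t)=\exp w_A(v(t)J)$. Then $a_i\in R[[x]]$, and $b_i\in1+t^{|A|}R[[t]]$ by Lemma \ref{lem:cluster}. So $K$ is a logarithmic kernel.

Let $ct^m$ be the lowest term of $v(t)$. The coefficient of $t^{mn}$ in $K$ is $c^nF_n(\theta(x))$, plus a $\C$-linear combination of the $F_j(\theta(x))$ with $j<n$. By induction, the span of the coefficients of $K$ contains every $F_n(\theta(x))$. The non-constant series $\theta(x)$ is transcendental over $\C$. Hence this span is infinite dimensional when the degrees of the $F_n$ are unbounded.
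\end{proof}

\subsection{Convergence}

Call $r\in(0,1)$ \emph{admissible} if $Z_A(u)\ne0$ for every finite set of edges $A$ and all complex numbers $u_e$ with $|u_e|<r$. The next proposition is known. Part i) is a standard polymer estimate, and part ii) is due to Kager, Lis and Meester \cite{KLM} and Lis \cite{Lis14}. We include the proofs in Appendix A.

\begin{prop}\label{prop:zerofree}
\begin{enumerate}[i)]
\item The number $1/4\Delta$ is admissible.
\item For the square, triangular and hexagonal lattices, $\tan(\pi/2\Delta)$ is admissible.
\end{enumerate}
\end{prop}

We also need two classical inequalities \cite{BE}. Let $Q$ be a polynomial of degree at most $n$ with $|Q|\le M$ on $[-1,1]$. Markov's inequality says that $|Q'|\le n^2M$ on $[-1,1]$. Bernstein's inequality says that $|Q|\le\tau^nM$ on $\mathcal E_\tau$, the interior of the ellipse with foci $\pm1$ whose semi-axes have sum $\tau>1$.

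\begin{prop}\label{prop:analytic}
Let $r$ be admissible. The series $\sum F_n(\theta)v^n$ converges locally uniformly on a neighborhood of $[-1,1]\times(-r,r)$ in $\C^2$. For $0\le p\le1$ and $|\tanh\beta|<r$ the limit \eqref{eq:f} exists, and
\begin{equation}\label{eq:fF}
f(p,\beta)=\log2+\rho\kappa\log\cosh\beta+F(1-2p,\tanh\beta).
\end{equation}
In this range, every partial derivative of $f_\Lambda$ converges to that of $f$.
\end{prop}

\begin{proof}
Let $F_n^\Lambda(\theta)$ be the coefficient of $v^n$ in the last term of \eqref{eq:HT}. By Lemma \ref{lem:cluster}, it is the coefficient of $v^n$ in $|\Lambda|^{-1}\sum_A\E\,w_A(vJ)$, where $A$ runs over the connected subsets of $E(\Lambda)$ with $|A|\le n$. So $F_n^\Lambda$ is a polynomial of degree at most $n$. The number of translates of a given $A\in\mathcal A$ inside $E(\Lambda)$ is $(1+o(1))|\Lambda|/\nu$. Hence $F_n^\Lambda\to F_n$ coefficientwise.

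For each $J$ we can write $Z_{E(\Lambda)}(vJ)=\prod_j(1-v/\zeta_j)$, with at most $\Delta|\Lambda|$ factors and with $|\zeta_j|\ge r$. Its logarithm is thus represented on $|v|<r$ by a power series whose $n$-th coefficient is $-\frac1n\sum_j\zeta_j^{-n}$. Taking expectations, we get $|F_n^\Lambda|\le\Delta r^{-n}$ on $[-1,1]$. By Bernstein's inequality,
\[
|F_n^\Lambda(\theta)|\le\Delta(\tau/r)^n\qquad(\theta\in\mathcal E_\tau),
\]
and the same bound holds for $F_n$. Therefore $\sum F_n^\Lambda(\theta)v^n\to\sum F_n(\theta)v^n$ locally uniformly on the open set $\bigcup_{\tau>1}\mathcal E_\tau\times\{|v|<r/\tau\}$. This set contains $[-1,1]\times(-r,r)$. All the assertions now follow from \eqref{eq:HT}.
\end{proof}

\section{Unbounded degrees, the planar case}\label{sec:planar}

In this section $\LL$ is the square, triangular or hexagonal lattice, and $\rho=1$. Thus $\kappa=\Delta/2$. Since $\tanh\beta_c=\tan(\pi/2\Delta)$ is admissible, Proposition \ref{prop:analytic} applies for all $p\in[0,1]$ and all $0<\beta<\beta_c$. It is essential that this range reaches the critical point of the non-random model. From the exact solution of that model we need only the following.

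\begin{thm}[Onsager \cite{Ons}, Houtappel \cite{Hou}]\label{thm:onsager}
On each of the three lattices, $\partial_\beta^2f(0,\beta)\to+\infty$ as $\beta$ increases to $\beta_c$.
\end{thm}

\subsection{The first order in $p$}

The next formula is the familiar expansion to first order in the density of defects; compare Harris \cite{Har} and Domany \cite{Dom}.

\begin{lem}\label{lem:first}
Put $\varepsilon(\beta)=\frac2\Delta\,\partial_\beta f(0,\beta)$. For $0<\beta<\beta_c$ we have $0\le\varepsilon(\beta)\le1$ and
\[
\partial_pf(0,\beta)=\frac\Delta2\log\big(\cosh2\beta-\varepsilon(\beta)\sinh2\beta\big).
\]
\end{lem}

\begin{proof}
Let $\langle\cdot\rangle_\Lambda$ be the Gibbs average in $\Lambda$ with free boundary conditions and all couplings equal to $1$. Changing the sign of the coupling on one edge $ij$ multiplies the partition function by
\[
\langle e^{-2\beta\sigma_i\sigma_j}\rangle_\Lambda=\cosh2\beta-\langle\sigma_i\sigma_j\rangle_\Lambda\sinh2\beta\ \in[e^{-2\beta},e^{2\beta}].
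\]
Consequently
\begin{align*}
\partial_\beta f_\Lambda(0,\beta)&=\frac1{|\Lambda|}\sum_{ij\in E(\Lambda)}\langle\sigma_i\sigma_j\rangle_\Lambda,\\
\partial_pf_\Lambda(0,\beta)&=\frac1{|\Lambda|}\sum_{ij\in E(\Lambda)}\log\big(\cosh2\beta-\langle\sigma_i\sigma_j\rangle_\Lambda\sinh2\beta\big).
\end{align*}
By the Griffiths inequalities \cite[Chapter 3]{FV}, the correlation $\langle\sigma_i\sigma_j\rangle_W$ lies in $[0,1]$ and increases with the finite vertex set $W$. Its supremum over $W$ does not depend on the edge $ij$, because the three lattices are edge-transitive. By monotonicity and periodicity, $\langle\sigma_i\sigma_j\rangle_\Lambda$ is uniformly close to this supremum for all edges far enough from the boundary of $\Lambda$. The remaining edges form a vanishing proportion of $E(\Lambda)$. We now pass to the limit, using Proposition \ref{prop:analytic}. The first formula identifies the supremum with $\varepsilon(\beta)$, and the second gives the lemma.
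\end{proof}

\subsection{The behavior near the critical point}

\begin{prop}\label{prop:planar}
On the square, triangular and hexagonal lattices with $\rho=1$, the degrees of the polynomials $F_n$ are unbounded.
\end{prop}

\begin{proof}
Suppose that $\deg F_n\le N$ for all $n$. By \eqref{eq:fF}, for each $\beta\in(0,\beta_c)$ the function $p\mapsto\partial_\beta f(p,\beta)$ is a polynomial of degree at most $N$ on $[0,1]$. Differentiating the definition of $f_\Lambda$ shows that $|\partial_\beta f_\Lambda|\le|E(\Lambda)|/|\Lambda|$. So this polynomial is bounded by $\Delta/2$ on $[0,1]$. Markov's inequality, rescaled to $[0,1]$, gives
\begin{equation}\label{eq:bounded}
|\partial_p\partial_\beta f(0,\beta)|\le\Delta N^2\qquad(0<\beta<\beta_c).
\end{equation}
On the other hand, by Lemma \ref{lem:first},
\[
\partial_\beta\partial_pf(0,\beta)=\frac\Delta2\cdot
\frac{2\sinh2\beta-2\varepsilon(\beta)\cosh2\beta-\varepsilon'(\beta)\sinh2\beta}{\cosh2\beta-\varepsilon(\beta)\sinh2\beta}.
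\]
The denominator lies in $[e^{-2\beta},e^{2\beta}]$, and $\varepsilon$ is bounded. By Theorem \ref{thm:onsager}, $\varepsilon'(\beta)\to+\infty$ as $\beta$ increases to $\beta_c$. Hence the mixed derivative tends to $-\infty$, which contradicts \eqref{eq:bounded}.
\end{proof}

\section{Unbounded degrees in higher dimension}\label{sec:higher}

\subsection{Trivalent graphs}

\begin{prop}\label{prop:trivalent}
Suppose that $\Delta=3$ and that $\LL$ contains arbitrarily long cycles. Then the degrees of the $F_n$ are unbounded, for every $\rho\in(0,1]$.
\end{prop}

\begin{proof}
In \eqref{eq:F}, the term indexed by $A$ has degree at most $|A|$ in $\theta$ and order at least $|A|$ in $v$. So only sets with $|A|=n$ contribute to the coefficient of $\theta^nv^n$. By Lemma \ref{lem:cluster} ii), this coefficient is
\[
\frac{\rho^n}\nu\sum_{A\in\mathcal A,\ |A|=n}c_A,
\]
where $c_A$ is the coefficient of $u_A$ in $\log Z_A$. If $c_A\ne0$, then $A$ is a disjoint union of even sets, and so it is even. In a graph of maximal degree $3$, a non-empty connected even set is a cycle. For a cycle $Z_A=1+u_A$ and $c_A=1$. Hence $\deg F_n=n$ whenever $\LL$ has a cycle of length $n$.
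\end{proof}

\subsection{Diluted hypercubic lattices}

\begin{prop}\label{prop:diluted}
Let $\LL=\Z^d$ with $d\ge2$, and let $\rho\in(0,1)$ be transcendental. Then the degrees of the $F_n$ are unbounded.
\end{prop}

\begin{proof}
Here $\nu=1$. Regard $\rho$ as a variable for the moment, so that $F_n\in\Q[\rho,\theta]$. Let $m\ge4$ be a power of $2$. By \eqref{eq:F}, the coefficient of $\rho^m\theta^m$ in $F$ is
\[
g_m(v)=2^{-m}\sum_{A,J}J_A\,w_A(vJ)=2^{-m}\sum_{A,J}J_A\log Z_A(vJ).
\]
Both sums are finite, and run over $A\in\mathcal A$ with $|A|=m$ and over $J\in\{\pm1\}^A$. The second equality holds because $\sum_JJ_A\log Z_B(vJ)=0$ for every proper subset $B$ of $A$.

We compute the residue of the rational function $g_m'$ at a root $\zeta$ of $1+v^m$, a polynomial which is irreducible over $\Q$. Each $Z_A(vJ)$ lies in $\Z[v]$, has degree at most $m$, and has constant term $1$. So it vanishes at $\zeta$ only if it equals $1+v^m$. In that case its coefficient of $v^m$ shows that $A$ is even and $J_A=1$. The residue is therefore $2^{-m}$ times the number of pairs $(A,J)$ with $Z_A(vJ)=1+v^m$. This number is positive, as a rectangle of perimeter $m$ with all $J_e=1$ shows. Thus $g_m\neq0$.

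It follows that, for some $n$, the coefficient of $\theta^m$ in $F_n$ is a non-zero element of $\Q[\rho]$. It does not vanish at a transcendental number, so $\deg F_n\ge m$.
\end{proof}

\section{Conclusion of the proof}\label{sec:conclusion}

\subsection{The Main Theorem}

\begin{thm}[Main Theorem]\label{thm:main}
Assume that we are in one of the following cases:
\begin{itemize}
\item $\LL$ is the square, triangular or hexagonal lattice, $\rho=1$ and $r=\tan(\pi/2\Delta)$;
\item $\LL$ is a periodic graph with $\Delta=3$ and arbitrarily long cycles, $0<\rho\le1$ and $r=1/12$;
\item $\LL=\Z^d$ with $d\ge2$, $\rho\in(0,1)$ is transcendental and $r=1/8d$.
\end{itemize}
Then the following hold.
\begin{enumerate}[i)]
\item Let $p(x)$ and $v(x)$ be non-constant algebraic functions, real analytic on an interval $I$ containing $0$. Suppose that $v(0)=0$, and that $0\le p\le1$ and $|v|<r$ on $I$. Then
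\[
g(x)=f\big(p(x),\artanh v(x)\big)
\]
is real analytic on $I$ and hypertranscendental on every subinterval. Its Taylor series at $0$ is hypertranscendental over $\Frac\B$.
\item For all but countably many $\beta$ with $|\tanh\beta|<r$, the function $p\mapsto f(p,\beta)$ is hypertranscendental on every subinterval of $[0,1]$.
\end{enumerate}
\end{thm}

\begin{proof}
In each case $r$ is admissible, by Proposition \ref{prop:zerofree}. The degrees of the $F_n$ are unbounded, by Proposition \ref{prop:planar}, \ref{prop:trivalent} or \ref{prop:diluted}. We use nothing else about the model.

i) Put $\theta(x)=1-2p(x)$. The Taylor series of $\theta$ and $v$ are algebraic, so they lie in $\B$. By Proposition \ref{prop:kernel}, $K(x,t)=F(\theta(x),v(t))$ is a logarithmic kernel of infinite rank. By Proposition \ref{prop:analytic}, $g$ is analytic on $I$, and its Taylor series at $0$ is
\[
\log2-\frac{\rho\kappa}2\log\big(1-v(x)^2\big)+K(x,x).
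\]
The sum of the first two terms has its derivative in $\B$, so it is differentially algebraic over $\Frac\B$. The last term is hypertranscendental over $\Frac\B$, by Corollary \ref{cor:criterion} ii). Hence so is the Taylor series of $g$. The assertion about subintervals follows by analytic continuation.

ii) Suppose that $\theta\mapsto F(\theta,v)$ is differentially algebraic for uncountably many $v\in(-r,r)$. There are only countably many equations of the form \eqref{eq:RG}. So there is one non-zero $P\in\Z[X_0,\dots,X_s]$ such that
\[
P(F,\partial_\theta F,\dots,\partial_\theta^sF)(\theta,v)=0
\]
for all $\theta\in[-1,1]$ and uncountably many $v\in(-r,r)$. By analyticity this holds on all of $[-1,1]\times(-r,r)$, and hence for the Taylor series of $F$ at $(0,0)$. But $F(x,t)$ is a logarithmic kernel of infinite rank, by Proposition \ref{prop:kernel}. This contradicts Corollary \ref{cor:criterion} i). In view of \eqref{eq:fF}, the proof is complete.
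\end{proof}

Since $\Z[[x]]\subset\B$, part i) remains true if arbitrary power series with integer coefficients are allowed as coefficients of the differential equation. For example, on the Nishimori line with $x=v$, it would not help to regard the high temperature susceptibility series of the non-random model as a known function.

\subsection{The Nishimori line and the entropy of frustration}

\begin{cor}\label{cor:nishimori}
In each case of Theorem \ref{thm:main}, the function $\beta\mapsto f(p_N(\beta),\beta)$ is real analytic for $|\tanh\beta|<r$, and hypertranscendental on every subinterval of this range. For the three planar lattices the range is $|\beta|<\beta_c$.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:main} i) with $v(x)=x$ and $p(x)=(1-x)/2$. The resulting $g$ is the composite of our function with $\artanh$, and $\artanh$ is differentially algebraic.
\end{proof}

Finally, take the square lattice with $\rho=1$. The \emph{sign} of a plaquette is the product of the four couplings on its boundary. Let $h(p)$ be the limit of $|\Lambda|^{-1}$ times the Shannon entropy of the family of signs of all plaquettes in $\Lambda$. In the language of \cite{DKLP}, this is the entropy density of the syndrome of the surface code under independent bit flips of probability $p$.

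\begin{cor}
The entropy $h(p)$ is hypertranscendental on every subinterval of $(1-1/\sqrt2,\ 1/\sqrt2)$.
\end{cor}

\begin{proof}
We recall the computation of \cite{Ni86}. The configurations with the same plaquette signs as $J$ are the $(\sigma_iJ_{ij}\sigma_j)$ with $\sigma\in\{\pm1\}^\Lambda$, and $\sigma$ is determined up to a global sign. So the probability of observing the signs of $J$ is
\[
\frac12\sum_\sigma\prod_{ij\in E(\Lambda)}\frac{1+\theta J_{ij}\sigma_i\sigma_j}2=2^{|\Lambda|-|E(\Lambda)|-1}\,Z_{E(\Lambda)}(\theta J).
\]
For $|\theta|<\sqrt2-1$, which is the stated range of $p$, Proposition \ref{prop:analytic} gives $h(p)=\log2-F(\theta,\theta)$. The series $F(x,x)$ is hypertranscendental by Propositions \ref{prop:kernel} and \ref{prop:planar} and Corollary \ref{cor:criterion}.
\end{proof}

\section{Appendix A: Proof of Proposition \ref{prop:zerofree}}

Fix a finite set of edges $A$ and complex weights $u_e$.

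\subsection{Graphs of bounded degree}

Assume that $|u_e|<1/4\Delta$ for all $e$. For a finite set of vertices $W$, let $Z(W)=Z_B(u)$, where $B$ consists of the edges of $A$ with both ends in $W$. Thus $Z(\emptyset)=1$. We show by induction on $|W|$ that $Z(W)\ne0$ and that $|Z(W\setminus\{i\})|\le2|Z(W)|$ for all $i\in W$.

An even set either avoids $i$ or has a connected component $C$ through $i$. Writing $V(C)$ for the vertex set of $C$, we get
\[
Z(W)=Z(W\setminus\{i\})+\sum_Cu_C\,Z\big(W\setminus V(C)\big).
\]
A connected even set through $i$ with $m$ edges has at most $m$ vertices. It is traced by an Eulerian circuit starting at $i$, so there are at most $\Delta^m$ such sets. The induction hypothesis gives $|Z(W\setminus V(C))|\le2^{m-1}|Z(W\setminus\{i\})|$. Hence
\[
\Big|\frac{Z(W)}{Z(W\setminus\{i\})}-1\Big|\le\sum_{m\ge1}\Delta^m(4\Delta)^{-m}2^{m-1}=\frac12 .
\]
This completes the induction and proves i).

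\subsection{Planar lattices}

Draw the lattice with straight edges. Let $T$ be the following matrix, indexed by the oriented edges of $A$. If $g$ starts where $e$ ends and is not the reversal $\bar e$ of $e$, put $T_{e,g}=u_e\exp(\mathrm i\,\alpha(e,g)/2)$, where $\alpha(e,g)\in(-\pi,\pi)$ is the turning angle from $e$ to $g$. All other entries are $0$. The Kac--Ward formula (\cite{KW}; see \cite{Lis16} for a proof) states that
\[
\det(1-T)=Z_A(u)^2 .
\]
It therefore suffices to show that the operator norm of $T$ is at most $\cot(\pi/2\Delta)\max_e|u_e|$.

Write $T=U\Pi M$, where $U$ is the diagonal matrix of weights and $\Pi$ is the permutation matrix of $e\mapsto\bar e$. Then $M$ is block diagonal, with one block for the oriented edges leaving each vertex. Suppose that $m\le\Delta$ edges of $A$ leave a given vertex, in the directions $0\le\varphi_1<\dots<\varphi_m<2\pi$. For $j\neq k$, the turning angle from the reversal of the $j$-th edge to the $k$-th edge is $\varphi_k-\varphi_j-\pi\sgn(k-j)$. The block thus has entries
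\[
-\mathrm i\,\sgn(k-j)\,e^{\mathrm i(\varphi_k-\varphi_j)/2}\qquad(1\le j,k\le m).
\]
It has the same norm as the real skew-symmetric matrix $(\sgn(k-j))_{j,k}$. For each of the $m$ roots $\omega$ of $\omega^m=-1$, the vector $(\omega^k)_k$ is an eigenvector of that matrix, with eigenvalue
\[
\omega+\omega^2+\dots+\omega^{m-1}=\frac{1+\omega}{1-\omega}.
\]
The matrix is normal, so its norm is the largest modulus of these eigenvalues, namely $\cot(\pi/2m)\le\cot(\pi/2\Delta)$. This proves ii). \qed

\end{document}
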